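\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A short proof of divergence for the $(L^1,L^1)$ bilinear
Hardy--Littlewood function and Furstenberg averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assani and Buczolich proved that every ergodic system on a non-atomic
finite measure space carries functions $f,g\in L^1$ for which
$\sup_n f(T^nx)g(T^{2n}x)/n$ fails to be finite almost everywhere.
We give a short, self-contained proof, which makes this supremum infinite
at almost every point. The heights of the functions come from an explicit
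product over binary digits, and their supports are chosen at random.
The consequences for the bilinear Hardy--Littlewood maximal function and
for the Furstenberg averages are also proved in full.
\end{abstract}

\section{Introduction}

For non-negative measurable functions $f,g$ on $\R$, Calder\'on's bilinear
version of the Hardy--Littlewood maximal function is
$$M^*(f,g)(x)=\sup_{t>0}\frac1{2t}\int_{-t}^t f(x+s)g(x+2s)\,ds .$$
Lacey \cite{Lacey} showed that it is bounded from $L^p\times L^q$ to $L^r$
when $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q<\frac32$.
Assani and Buczolich \cite{AB} discovered that for $p=q=1$ it need not even
be finite. Theorems \ref{real}--\ref{avg} below are theirs, and our aim is
to prove them simply. We state them with divergence almost everywhere; the
statements in \cite{AB} require it only on a set of positive measure.

\begin{theorem}\label{real}
For some non-negative $f,g\in L^1(\R)$ we have $M^*(f,g)=\infty$ almost
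everywhere.
\end{theorem}

In ergodic theory the corresponding objects are the Furstenberg averages
\cite{Furstenberg}
\begin{equation}\label{furst}
\frac1N\sum_{n=0}^N f(T^nx)g(T^{2n}x).
\end{equation}
Keeping only the last term of each average leads to the maximal function of
the tail,
$$R^*(f,g)(x)=\sup_{n\ge1}\frac{f(T^nx)g(T^{2n}x)}{n}.$$
By \cite{ABtail} it is finite almost everywhere if $g\in L^1$ and
$f\in L^p$ for some $p>1$. The main theorem of \cite{AB} says that $p=1$
cannot be allowed.

\begin{theorem}\label{main}
Let $T$ be an ergodic measure preserving transformation, invertible or not,
of a non-atomic finite measure space $(X,\mathcal B,\mu)$. For some
non-negative $f,g\in L^1(\mu)$ we have $R^*(f,g)=\infty$ almost everywhere.
\end{theorem}

Bourgain's theorem \cite{Bourgain} gives almost everywhere convergence of
\eqref{furst} on $L^p\times L^q$ when $\frac1p+\frac1q\le1$. Since a sum of
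non-negative terms is at least its last term, Theorem \ref{main} at once
rules out an extension to $L^1\times L^1$.

\begin{theorem}\label{avg}
For every system as in Theorem \ref{main} there are $f,g\in L^1(\mu)$ whose
averages \eqref{furst} are unbounded, and hence divergent, at almost every
point.
\end{theorem}

The proof in \cite{AB} is a long induction, related to the solution of the
$L^1$ counting problem by Assani, Buczolich and Mauldin \cite{ABM}. Each
stage adds a function supported on a Cantor-like set and places
constructions from the previous stage in its gaps, with relatively prime
periods to control overlaps. Alves and Grafakos \cite{AG} recently adapted
this recursion to show that the bilinear Hilbert transform and the bilinear
maximal function are not of restricted weak type $(1,1,\frac12)$.

Our proof needs no such recursion. The new point is to give the two
functions \emph{reciprocal} heights $u$ and $v=\mathrm{const}/u$.
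Multiplying $u$ and dividing $v$ by a factor that is constant on long blocks
does not change $u(x+n)v(x+2n)$ when both points lie in one block, but it
can make this product large when they do not. Each such factor therefore
opens a new range of useful times $n$ and essentially preserves the old
ones. It costs nothing in $L^1$, because the density of each support is
taken inversely proportional to the height.

The other ingredients have precedents. Alternating blocks at widely
separated scales are used in \cite{ABM,AB,AG}. The sum in Definition
\ref{pair} is a discrete, symmetric relative of the quantity $C_{g,\tau}$ of
\cite{AG}, in which one of the two functions is replaced by a height
function $\tau$. The link between tails and counts of this kind is found in
Assani's work \cite{Assani}. We pass from $\Z$ to $X$ by a variant of the
usual Kakutani--Rokhlin tower argument.

Throughout, $\N=\{1,2,\dots\}$, $|E|$ is the Lebesgue measure of
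$E\subset\R$, and $\PP$ and $\EE$ denote probability and expectation.

\section{Main Results}

We begin with the property required of the heights.

\begin{definition}\label{pair}
Given bounded functions $u,v:\Z\to\N$ and $m\in\Z$, put
$$W_m(n)=u(m+n)\,v(m+2n),\qquad G_m=\{n\in\N:\ n\le W_m(n)\}.$$
We call $(u,v)$ a \emph{$\lambda$-pair} if
$$\sum_{n\in G_m}\frac1{W_m(n)}\ge\lambda\qquad\text{for every }m\in\Z.$$
\end{definition}

A pair with large $\lambda$ yields small random functions whose tail
maximal function is at least $1$ with high probability.

\begin{lemma}\label{random}
Let $0<\delta<1$, and suppose that there is a $\lambda$-pair $(u,v)$ with
$e^{-\delta^2\lambda}\le\delta$. Then there are $Q\in\N$ and non-negative
random variables $\phi(y),\psi(y)$, $y\in\Z$, each of mean $\delta$, such
that for every $m\in\Z$
\begin{equation}\label{hit}
\PP\big\{\phi(m+n)\psi(m+2n)<n\ \text{ for all }n=1,\dots,Q\big\}\le\delta .
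\end{equation}
\end{lemma}

\begin{proof}
Put $Q=\max u\cdot\max v$, so that $G_m\subset\{1,\dots,Q\}$. Making all
choices independently, let $\phi(y)=u(y)$ with probability $\delta/u(y)$,
let $\psi(y)=v(y)$ with probability $\delta/v(y)$, and let these variables
be $0$ otherwise. Each has mean $\delta$.

Fix $m$. The events $\{\phi(m+n)\psi(m+2n)=W_m(n)\}$, $n\in G_m$, have
probabilities $\delta^2/W_m(n)$. They are independent, since they involve
disjoint pairs of variables. As $W_m(n)\ge n$ on $G_m$, each of them
excludes the event in \eqref{hit}. That event therefore has probability at
most
\[
\prod_{n\in G_m}\Big(1-\frac{\delta^2}{W_m(n)}\Big)
\le e^{-\delta^2\lambda}\le\delta .\qedhere
\]
\end{proof}

For constant $u$ and $v$ the sum in Definition \ref{pair} equals $1$. The
next theorem shows that it can be made arbitrarily large. We prove it in two
steps, and then deduce Theorems \ref{main} and \ref{real} in Sections
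\ref{dermain} and \ref{derreal}.

\begin{theorem}\label{exist}
For every $K\in\N$ there is a $(K/16)$-pair.
\end{theorem}

\subsection{STEP 1: Definitions of $u$ and $v$}

Put $P_0=1$, and for $k=1,\dots,K$ let
$$H_k=16P_{k-1}^2,\qquad P_k=H_1\cdots H_k .$$
Set $N=P_K$ and $L_k=2NP_{k-1}$ for $k=1,\dots,K+1$. All these numbers are
powers of $2$, and $L_k$ divides $L_{k+1}$. They are chosen so that
\begin{equation}\label{scales}
\frac{NH_k}{P_{k-1}}=8L_k,\qquad NP_k=\frac{L_{k+1}}2
\qquad(1\le k\le K).
\end{equation}

A \emph{$k$-block} is a set $\Z\cap[iL_k,(i+1)L_k)$ with $i\in\Z$. Define
$\epsilon_k:\Z\to\{0,1\}$ to be $0$ on this block if $i$ is even and $1$ if
$i$ is odd. Then $\epsilon_1,\dots,\epsilon_k$ have period $2L_k$, while
$\epsilon_{k+1},\dots,\epsilon_K$ are constant on each $(k+1)$-block. Our
heights are the positive integers
$$u(y)=\prod_{k=1}^K H_k^{\epsilon_k(y)},\qquad v(y)=\frac N{u(y)} .$$
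Both are at most $N$.

\subsection{STEP 2: Each scale contributes $1/16$}

Fix $m\in\Z$ and write
$d_j(n)=\epsilon_j(m+n)-\epsilon_j(m+2n)\in\{-1,0,1\}$. Then
\begin{equation}\label{product}
W_m(n)=N\prod_{j=1}^K H_j^{d_j(n)} .
\end{equation}
Say that $n$ has \emph{level} $k$ if $d_k(n)=1$ and $d_j(n)=0$ for
$k<j\le K$. No $n$ has two levels. So it suffices to fix
$k\in\{1,\dots,K\}$ and show that the elements of $G_m$ of level $k$
contribute at least $1/16$ to the sum in Definition \ref{pair}.

\medskip\noindent
\emph{Exactly $L_k/2$ residue classes modulo $2L_k$ satisfy $d_k(n)=1$.}
Indeed, $\epsilon_k(m+n)=1$ holds for $L_k$ consecutive residues. Split them
into $L_k/2$ pairs $\{n,n+L_k/2\}$. The two values of $m+2n$ in a pair
differ by $L_k$, so exactly one of them has $\epsilon_k(m+2n)=0$.

\medskip\noindent
\emph{Each such class $C$ contributes at least $1/(8L_k)$.}
By periodicity the number
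$$w=N\prod_{j=1}^k H_j^{d_j(n)}$$
is the same for all $n\in C$. It is a power of $2$, and since $d_k(n)=1$ it
lies between $NH_k/P_{k-1}$ and $NP_k$. By \eqref{scales},
\begin{equation}\label{range}
8L_k\le w\le L_{k+1}/2 .
\end{equation}

By the upper bound, the integers in $(m,m+2w]$ meet at most two
$(k+1)$-blocks. Hence the integers of at least one of the intervals
$$(m,\ m+w/2],\qquad (m+w/2,\ m+2w]$$
lie in a single $(k+1)$-block. Put $I=(0,w/4]$ if this holds for the first
interval, and $I=(3w/4,w]$ otherwise. For every integer $n\in I$, both $m+n$
and $m+2n$ lie in that block, so $d_j(n)=0$ for $k<j\le K$.

Thus every $n\in C\cap I$ has level $k$. By \eqref{product} it satisfies
$1\le n\le w=W_m(n)$, so it belongs to $G_m$. By the lower bound in
\eqref{range}, the length $w/4$ of $I$ is a multiple of $2L_k$, so $C\cap I$
has exactly $w/(8L_k)$ elements. Each contributes $1/w$, for a total of
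$1/(8L_k)$.

\medskip
Level $k$ therefore contributes at least
$\frac{L_k}2\cdot\frac1{8L_k}=\frac1{16}$, and Theorem \ref{exist} is
proved.\qed

\subsection{From Theorem \ref{exist} to Theorem \ref{main}}\label{dermain}

We may assume that $\mu(X)=1$. Fix $j\in\N$ and put $\delta=2^{-j}$. Theorem
\ref{exist} with $K=16j4^j$ supplies a pair to which Lemma \ref{random}
applies. Let $Q,\phi,\psi$ be as in that lemma.

Since $\mu$ is non-atomic, there is a set $A$ with
$0<\mu(A)\le\delta/(2Q)$. By ergodicity the entrance time
$$\tau(x)=\min\{i\ge0:\ T^ix\in A\}$$
is defined outside a null set, on which we put $\tau=0$. We have
$$\mu\{\tau<2Q\}\le2Q\,\mu(A)\le\delta .$$
Consider the random functions
$$f_j(x)=\phi(-\tau(x)),\qquad g_j(x)=\psi(-\tau(x)).$$
They are jointly measurable, since $\tau$ takes countably many values, and
they have mean $\delta$ at every $x$.

Suppose $\tau(x)\ge2Q$, and put $m=-\tau(x)$. Then $-\tau(T^ix)=m+i$ for
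$0\le i\le2Q$, and so
$$f_j(T^nx)\,g_j(T^{2n}x)=\phi(m+n)\,\psi(m+2n)\qquad(1\le n\le Q).$$
For such $x$, \eqref{hit} gives $\PP\{R^*(f_j,g_j)(x)<1\}\le\delta$. The
remaining $x$ form a set of measure at most $\delta$, so by Fubini's theorem
$$\EE\Big(\|f_j\|_1+\|g_j\|_1+\mu\{R^*(f_j,g_j)<1\}\Big)\le4\delta .$$
Fix an outcome for which the quantity in parentheses is at most
$4\delta=4\cdot2^{-j}$.

Having done this for every $j$, set
\begin{equation}\label{sum}
f=\sum_{j=1}^\infty jf_j,\qquad g=\sum_{j=1}^\infty jg_j .
\end{equation}
These functions are non-negative and integrable, and
$R^*(f,g)\ge j^2R^*(f_j,g_j)$. For each finite $c$ and all $j$ with
$j^2\ge c$ we obtain
$$\mu\{R^*(f,g)<c\}\le\mu\{R^*(f_j,g_j)<1\}\le4\cdot2^{-j}.$$
Letting $j\to\infty$ and then $c\to\infty$ shows that $R^*(f,g)=\infty$
almost everywhere. This proves Theorem \ref{main}, and with it Theorem
\ref{avg}.\qed

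\begin{remark}
These $f$ and $g$ even belong to $L(\log\log L)^\alpha$ for every
$0<\alpha<\frac12$. Indeed, $4P_k=(4P_{k-1})^3$, so
$f_j\le N<4^{3^K}$ with $K=16j4^j$. Also $f\le\sup_j2j^3f_j$, because
$\sum j^{-2}<2$. For $\Phi(t)=t\,(\log\log(t+e^e))^\alpha$ it follows that
$$\int\Phi(f)\,d\mu\le\sum_j\int\Phi(2j^3f_j)\,d\mu
\le\mathrm{const}\cdot\sum_j j^3(j4^j)^\alpha\,2^{-j}<\infty ,$$
and likewise for $g$.
\end{remark}

\subsection{From Theorem \ref{exist} to Theorem \ref{real}}\label{derreal}

Fix $j\in\N$ and take $\delta,Q,\phi,\psi$ as in Section \ref{dermain}. For
$y\in\Z$ let $J_y=[y/Q,(y+1)/Q)$. Put $f_j=\phi(y)$ and $g_j=\psi(y)$ on
each $J_y\subset[-j,j+2)$, and $f_j=g_j=0$ outside $[-j,j+2)$.

Let $x\in J_m\subset[-j,j)$, and suppose that $\phi(m+n)\psi(m+2n)\ge n$ for
some $n\in\{1,\dots,Q\}$. Both $J_{m+n}$ and $J_{m+2n}$ lie in $[-j,j+2)$.
The numbers $s$ with $x+2s\in J_{m+2n}$ form an interval of length $1/(2Q)$
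inside $(0,2n/Q)$. For these $s$ the midpoint $x+s$ of $x$ and $x+2s$ lies
in $J_{m+n}$. Taking $t=2n/Q$, we get
$$M^*(f_j,g_j)(x)\ge\frac Q{4n}\cdot\frac1{2Q}\cdot n=\frac18 .$$
Hence \eqref{hit} and Fubini's theorem give
$$\EE\Big(\|f_j\|_1+\|g_j\|_1+
\big|\{x\in[-j,j):M^*(f_j,g_j)(x)<\tfrac18\}\big|\Big)\le(6j+4)2^{-j}.$$

For each $j$ fix an outcome for which the quantity in parentheses obeys this
bound, and define $f,g\in L^1(\R)$ by \eqref{sum}. Then $M^*(f,g)\ge j^2/8$
on $[-j,j)$, except on a set of measure at most $(6j+4)2^{-j}$. Letting
$j\to\infty$ proves Theorem \ref{real}.\qed

\end{document}
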